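\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}[thm]

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dsup}{d_{\mathrm{sup}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title[Optimally stable parameterization of paths]{An optimally stable parameterization\\ of paths in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54E40; Secondary 54C65, 26A45}
\keywords{path, parameterization, Fr\'echet distance, modulus of continuity, $p$-variation}

\begin{abstract}
By work of Morse and of Hoehn, Oversteegen and Tymchatyn, every curve can be given a parameterization which varies continuously with the curve. We determine how good this continuity can be. In any metric space we construct a parameterization, commuting with similarities and with reversal, for which two curves at Fr\'echet distance $\rho$ are at uniform distance at most $3a_k+600\,\rho\,k\log(k+1)$ for every $k$. Here $a_k$ measures the $k$ largest non-overlapping oscillations of either curve. No parameterization achieves such a bound with $o(k\log k)$ in place of $k\log k$, even on the line, and none is uniformly continuous.

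We also show that the curves of $p$-variation at most $1$ in $\R^n$ can be parameterized so as to be uniformly $\alpha$-H\"older in time and $\beta$-H\"older in the curve if and only if $\beta\le 1/(p+1)$ and $p\alpha+\beta\le1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a metric space. Write $\C$ for the space of \emph{paths}, that is, continuous maps $\gamma:[0,1]\to X$, with the uniform metric $\dsup$. Other compact intervals are identified affinely with $[0,1]$. A \emph{time change} is a continuous non-decreasing map of $[0,1]$ onto itself. We write $\gamma\approx\lambda$ if $\gamma=\eta\circ m_1$ and $\lambda=\eta\circ m_2$ for some path $\eta$ and time changes $m_1,m_2$. The equivalence classes are \emph{curves}, and the \emph{Fr\'echet distance}
\[ \rho(\gamma,\lambda)=\inf\{\dsup(\gamma',\lambda'):\gamma'\approx\gamma,\ \lambda'\approx\lambda\} \]
is a metric on the set $\Pi$ of curves (see \cite[\S4]{HOT}, \cite[Lemma 2.1]{AB}).

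Families $\F\subset\C$ are always assumed to be unions of equivalence classes. A \emph{section} on $\F$ is a map $S:\F\to\F$ such that $S\gamma\approx\gamma$, and $S\gamma=S\lambda$ whenever $\gamma\approx\lambda$. Thus a section selects one parameterization of each curve.

Arc length gives a section on the rectifiable paths, but a discontinuous one. Hoehn, Oversteegen and Tymchatyn \cite[Theorems 10, 12 and 14]{HOT} use a new length function to construct sections on all paths in $\R^n$ with the following properties:
\begin{enumerate}[label=(\textbf{S\arabic*})]
\item\label{S1} $S$ induces a homeomorphism of $\Pi$ onto a closed subset of $\C$;
\item\label{S2} $S$ commutes with isometries and, in one version, with reversal;
\item\label{S3} $S$ makes a family equicontinuous whenever some choice of parameterizations does.
\end{enumerate}
Property \ref{S1} gives no rate. Our aim is to find the best rate that a section can have.

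The rate must depend on the curve (Corollary \ref{cor:uniform}). Call $d(\gamma(s),\gamma(t))$ the \emph{increment} of $\gamma$ over $[s,t]$. Let $a_k(\gamma)$ be the supremum, over all systems of $k$ non-overlapping subintervals of $[0,1]$, of the smallest of the $k$ increments. These numbers decrease to $0$. Our main result has two halves.
\begin{itemize}
\item In every metric space there is a section satisfying \ref{S1}--\ref{S3}, and commuting with all similarities, such that for all $\gamma,\lambda$ and all $k\ge1$
\begin{equation}\label{eq:main}
\dsup(S\gamma,S\lambda)\le 3a_k(\gamma)+600\,k\log(k+1)\,\rho(\gamma,\lambda)
\end{equation}
(Theorem \ref{thm:main}).
\item If any section on the paths in $\R^n$ satisfies $\dsup(S\gamma,S\lambda)\le Aa_k(\gamma)+b_k\rho(\gamma,\lambda)$ for all $\gamma,\lambda,k$, then $\limsup b_k/(k\log k)>0$ (Theorem \ref{thm:sharp}).
\end{itemize}
Our section belongs to a family $S_\theta$, $0<\theta\le1$, in which stability is traded for regularity in time. Theorem \ref{thm:holder} shows that this trade is optimal, by finding all attainable pairs of H\"older exponents on paths of bounded $p$-variation. For example, on paths of length at most $1$ the best exponent of a section is exactly $\frac12$.

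\bigskip
Intrinsic parameterizations of arbitrary curves go back to Fr\'echet \cite{Frechet}. Morse \cite{Morse}, adapting a set function of Whitney, obtained a continuous one in any metric space, and Silverman \cite{Silverman} used Morse's length to characterize equicontinuity. The numbers $a_k$ are a variant of those entering Morse's length. The total oscillation of Cannon, Conner and Zastrow \cite{CCZ} is a related length.

The closest precursor of our construction is due to Aizenman and Burchard \cite[Lemma 2.4]{AB}. They define time by counting segments of a curve at each scale, dividing by a bound for the total count, and summing over scales. We borrow this idea. They use it to obtain a nearly optimal modulus of continuity in time for a given curve, and do not estimate its dependence on the curve. We know of no earlier sharp modulus for a section with respect to $\rho$, and of no earlier lower bound valid for all sections.

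\bigskip
In Sections \ref{sec:def} and \ref{sec:prop} we attach a clock to each path and estimate it. Section \ref{sec:param} derives the parameterizations. The lower bound is proved in Section \ref{sec:sharp}, and the H\"older exponents are found in Section \ref{sec:holder}. The rate of the clock on a subpath depends on the whole path, so the clock is not a length function in the sense of \cite{HOT}. Section \ref{sec:length} gives a genuine length which comes within a logarithm of \eqref{eq:main}.

\section{Definition of the clock}\label{sec:def}

Fix a path $\gamma$, and let $D_\gamma=\diam\gamma([0,1])$. For $r>0$ and a closed interval $I\subset[0,1]$, let $N_\gamma(r,I)$ be the largest number of non-overlapping subintervals of $I$ over each of which $\gamma$ has increment greater than $r$. Put $N_\gamma(r)=N_\gamma(r,[0,1])$.

These numbers are finite by uniform continuity. They are non-increasing in $r$ and vanish for $r\ge D_\gamma$. Moreover $N_\gamma(r)\ge k$ if and only if $r<a_k(\gamma)$. In particular $a_k(\gamma)\to0$.

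\begin{lem}\label{lem:count}
Let $r>0$.
\begin{enumerate}[label=(\roman*)]
\item $N_{\gamma\circ m}(r,I)=N_\gamma(r,m(I))$ for each time change $m$. Hence $a_k$ depends only on the curve.
\item If $\dsup(\gamma,\lambda)\le\varepsilon$, then $N_\gamma(r+2\varepsilon,I)\le N_\lambda(r,I)$.
\item Let $s\le t$ and $\delta=\diam\gamma([s,t])$. Then $N_\gamma(r+\delta,[0,t])\le N_\gamma(r,[0,s])$. If $r<\delta$, then $N_\gamma(r,[0,t])\ge N_\gamma(r,[0,s])+1$.
\item $a_k(\gamma)\ge D_\gamma/k$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), map systems of intervals forward by $m$, and back by a monotone right inverse of $m|_I$. For (ii), corresponding increments of $\gamma$ and $\lambda$ differ by at most $2\varepsilon$.

For (iii), an interval with increment greater than $r+\delta$ is not contained in $[s,t]$, and cutting it off at $s$ lowers its increment by at most $\delta$. If $r<\delta$, then $[s,t]$ contains an interval with increment greater than $r$, which can be added to any system in $[0,s]$.

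For (iv), choose $s\le t$ with $d(\gamma(s),\gamma(t))=D_\gamma$. Cut $[s,t]$ at the first times when $d(\gamma(s),\gamma(\cdot))$ takes the values $iD_\gamma/k$, $0\le i\le k$.
\end{proof}

\begin{defn}
Fix $\theta\in(0,1]$. Put $v_\gamma(r)=1/(1+N_\gamma(r))$ and
\[ G_\gamma(I)=\int_0^\infty N_\gamma(r,I)\,v_\gamma(r/2)\,\theta r^{\theta-1}\,dr . \]
The \emph{clock} of $\gamma$ is the function
\[ F_\gamma(t)=G_\gamma([0,t])+G_\gamma([0,1])-G_\gamma([t,1]),\qquad 0\le t\le1 . \]
\end{defn}

The function $v_\gamma$ is non-decreasing, and $N_\gamma(r,I)v_\gamma(r/2)\le1$. Hence $G_\gamma(I)\le D_\gamma^\theta$. Normalizing at scale $r/2$, rather than at scale $r$, is what makes Proposition \ref{prop:stable} work.

\section{Properties of the clock}\label{sec:prop}

Write $\bar\gamma(t)=\gamma(1-t)$. A \emph{similarity} of ratio $c>0$ is a map between metric spaces which multiplies all distances by $c$.

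\begin{prop}\label{prop:basic}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $F_\gamma$ is continuous and non-decreasing, $F_\gamma(0)=0$, and $F_\gamma(1)\le2D_\gamma^\theta$.
\item $F_{\gamma\circ m}=F_\gamma\circ m$ for each time change $m$, and $F_{\bar\gamma}(t)=F_\gamma(1)-F_\gamma(1-t)$. If $f$ is a similarity of ratio $c$, then $F_{f\circ\gamma}=c^\theta F_\gamma$.
\item If $s\le t$ and $\delta=\diam\gamma([s,t])$, then for every $k\ge1$
\begin{equation}\label{eq:gain}
\delta^\theta\le(2a_k(\gamma))^\theta+\tfrac k2\bigl(F_\gamma(t)-F_\gamma(s)\bigr).
\end{equation}
Moreover $F_\gamma(s)=F_\gamma(t)$ if and only if $\delta=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $t$, and let $r$ be a continuity point of the monotone function $N_\gamma(\cdot,[0,t])$. By Lemma \ref{lem:count}(iii) and monotonicity in the interval, $N_\gamma(r,[0,t'])\to N_\gamma(r,[0,t])$ as $t'\to t$ from either side. Dominated convergence shows that $G_\gamma([0,t])$ is continuous in $t$. By symmetry so is $G_\gamma([t,1])$. The rest of (i) is clear, and (ii) follows from the definition and Lemma \ref{lem:count}(i).

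For $r>2a_k(\gamma)$ we have $v_\gamma(r/2)\ge1/k$. So Lemma \ref{lem:count}(iii) gives
\[ G_\gamma([0,t])-G_\gamma([0,s])\ge\int_0^\delta v_\gamma(r/2)\,\theta r^{\theta-1}\,dr\ge\frac{\delta^\theta-(2a_k(\gamma))^\theta}{k}. \]
The same bound holds for $G_\gamma([s,1])-G_\gamma([t,1])$. Adding the two proves \eqref{eq:gain}. If $F_\gamma(s)=F_\gamma(t)$, let $k\to\infty$ to get $\delta=0$. Conversely, if $\delta=0$ then both differences vanish by Lemma \ref{lem:count}(iii).
\end{proof}

\begin{prop}\label{prop:stable}
If $\varepsilon>0$ and $\dsup(\gamma,\lambda)\le\varepsilon$, then $\sup_t|F_\gamma(t)-F_\lambda(t)|\le3\Delta$, where
\[ \Delta=\begin{cases}20\varepsilon\bigl(1+\log(1+D_\gamma/\varepsilon)\bigr)&\text{if }\theta=1,\\ K_\theta\,\varepsilon^\theta&\text{if }\theta<1,\end{cases} \]
and $K_\theta$ depends only on $\theta$.
\end{prop}

\begin{proof}
It suffices to show that $|G_\gamma(I)-G_\lambda(I)|\le\Delta$ for every $I$. Write $v=v_\lambda$. By Lemma \ref{lem:count}(ii),
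\[ N_\gamma(s+2\varepsilon,I)\le N_\lambda(s,I)\quad\text{and}\quad v_\gamma(s)\le v(s+2\varepsilon). \]
The range $r\le14\varepsilon$ contributes at most $(14\varepsilon)^\theta$ to $G_\gamma(I)$. In the remaining range put $r=s+2\varepsilon$, and use $r^{\theta-1}\le s^{\theta-1}$. This gives
\[ G_\gamma(I)-G_\lambda(I)\le(14\varepsilon)^\theta+\int_{12\varepsilon}^\infty N_\lambda(s,I)\bigl[v(\tfrac s2+3\varepsilon)-v(\tfrac s2)\bigr]\theta s^{\theta-1}\,ds . \]
The bracket is non-negative. For $b\ge12\varepsilon$, its integral over $[b,3b/2]$ telescopes:
\[ \int_b^{3b/2}\bigl[v(\tfrac s2+3\varepsilon)-v(\tfrac s2)\bigr]ds
=2\int_{3b/4}^{3b/4+3\varepsilon}v-2\int_{b/2}^{b/2+3\varepsilon}v\le6\varepsilon\,v(b). \]
On the same interval $N_\lambda(s,I)\le N_\lambda(b)\le1/v(b)$. So this interval contributes at most $6\varepsilon b^{\theta-1}$, and it contributes nothing if $b\ge D_\lambda$. Both diameters are at most $D_\gamma+2\varepsilon$, and the argument is otherwise symmetric in $\gamma$ and $\lambda$. With $s_j=12\varepsilon(3/2)^j$, $j\ge0$, we obtain
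\[ |G_\gamma(I)-G_\lambda(I)|\le(14\varepsilon)^\theta+6\varepsilon\sum_{s_j<D_\gamma+2\varepsilon}s_j^{\theta-1}. \]
If $\theta<1$, the sum is geometric, and $K_\theta=14+6/(1-(2/3)^{1-\theta})$ will do. If $\theta=1$, the sum has at most $1+\frac52\log(1+D_\gamma/\varepsilon)$ terms, each equal to $1$.
\end{proof}

\section{Parameterization by the clock}\label{sec:param}

We pass from clocks to sections in a form that can be reused later.

\begin{lem}\label{lem:section}
Suppose each $\gamma\in\F$ is assigned a continuous non-decreasing function $H_\gamma$ on $[0,1]$ with $H_\gamma(0)=0$. Assume that $H_{\gamma\circ m}=H_\gamma\circ m$ for all time changes $m$, and that $H_\gamma$ is constant on exactly those intervals on which $\gamma$ is constant. Then there is a section $S$ on $\F$ such that
\[ S\gamma(t)=\gamma(x)\quad\text{whenever}\quad H_\gamma(x)=tH_\gamma(1), \]
and $H_{S\gamma}(t)=tH_\gamma(1)$. If $\dsup(\gamma,\lambda)\le\varepsilon$ and $\sup_t|H_\gamma(t)-H_\lambda(t)|\le\kappa$, then
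\[ \dsup(S\gamma,S\lambda)\le\varepsilon+\sup\{\diam\gamma([x,y]):x\le y,\ H_\gamma(y)-H_\gamma(x)\le2\kappa\}. \]
\end{lem}

\begin{proof}
For constant $\gamma$ put $S\gamma=\gamma$. Otherwise $\tau_\gamma=H_\gamma/H_\gamma(1)$ is a time change, hence a quotient map, and $\gamma$ is constant on its fibers. So $\gamma=S\gamma\circ\tau_\gamma$ for a unique path $S\gamma$. Then $H_\gamma=H_{S\gamma}\circ\tau_\gamma$, which gives the formula for $H_{S\gamma}$. Since $\tau_{\gamma\circ m}=\tau_\gamma\circ m$, we have $S(\gamma\circ m)=S\gamma$. Thus $S$ is a section.

Given $t$, choose $x,y$ with $H_\gamma(x)=tH_\gamma(1)$ and $H_\lambda(y)=tH_\lambda(1)$. Then
\[ |H_\gamma(x)-H_\gamma(y)|\le t|H_\gamma(1)-H_\lambda(1)|+|H_\lambda(y)-H_\gamma(y)|\le2\kappa, \]
while $d(S\gamma(t),S\lambda(t))=d(\gamma(x),\lambda(y))\le d(\gamma(x),\gamma(y))+\varepsilon$.
\end{proof}

Let $S_\theta$ be the section on $\C$ obtained by taking $H_\gamma=F_\gamma$.

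\begin{thm}\label{thm:main}
Let $X$ be any metric space, and let $0<\theta\le1$.
\begin{enumerate}[label=(\roman*)]
\item For all paths $\gamma,\lambda$ and all $k\ge1$,
\begin{align*}
\dsup(S_1\gamma,S_1\lambda)&\le3a_k(\gamma)+600\,k\log(k+1)\,\rho(\gamma,\lambda),\\
\dsup(S_\theta\gamma,S_\theta\lambda)&\le C_\theta\bigl(a_k(\gamma)+k^{1/\theta}\rho(\gamma,\lambda)\bigr)\qquad(\theta<1),
\end{align*}
where $C_\theta$ depends only on $\theta$.
\item For all $s\le t$ and all $k\ge1$,
\[ \bigl(\diam S_\theta\gamma([s,t])\bigr)^\theta\le(2a_k(\gamma))^\theta+kD_\gamma^\theta\,(t-s). \]
\item $S_\theta$ commutes with reversal and with similarities. It induces a homeomorphism of $\Pi$ onto a closed subset of $\C$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) All the quantities involved depend only on the curves. So given $\varepsilon>\rho(\gamma,\lambda)$, we may assume that $\dsup(\gamma,\lambda)\le\varepsilon$. Lemma \ref{lem:section} with $\kappa=3\Delta$, together with \eqref{eq:gain}, gives
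\[ \dsup(S_\theta\gamma,S_\theta\lambda)\le\varepsilon+\bigl((2a_k(\gamma))^\theta+3k\Delta\bigr)^{1/\theta}. \]
For $\theta<1$ the result follows on letting $\varepsilon\downarrow\rho(\gamma,\lambda)$.

For $\theta=1$, use
\[ \log(1+D_\gamma/\varepsilon)\le\log(60k^2)+\frac{D_\gamma}{60k^2\varepsilon} \]
to get $3k\Delta\le60k\varepsilon(1+\log(60k^2))+D_\gamma/k$. The last term is at most $a_k(\gamma)$ by Lemma \ref{lem:count}(iv). Also $1+60k(1+\log(60k^2))\le600k\log(k+1)$. Now let $\varepsilon\downarrow\rho(\gamma,\lambda)$.

(ii) Apply \eqref{eq:gain} to $S_\theta\gamma$. Its clock is linear, with slope at most $2D_\gamma^\theta$.

(iii) The symmetries follow from Proposition \ref{prop:basic}(ii). The map induced on $\Pi$ is continuous by (i), since $a_k(\gamma)\to0$. Its inverse is continuous since $\rho\le\dsup$. Its image is the fixed point set of the continuous map $S_\theta:\C\to\C$, and so is closed.
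\end{proof}

The condition $(\dagger)$ of \cite[Theorem 12]{HOT} on a family $\F$ is equivalent to $\sup_{\gamma\in\F}a_k(\gamma)\to0$. It is necessary for the existence of equicontinuous parameterizations, because one of any $k$ non-overlapping intervals has length at most $1/k$. So the next result contains \ref{S3}.

\begin{cor}
If $\sup_{\gamma\in\F}a_k(\gamma)\to0$, then $S_\theta(\F)$ is equicontinuous, and $S_\theta$ is uniformly continuous on $\F$ with respect to $\rho$. If $a_k(\gamma)\le\varepsilon$, then $S_1\gamma$ maps every interval of length $k^{-2}$ to a set of diameter at most $3\varepsilon$.
\end{cor}

\begin{proof}
Use Theorem \ref{thm:main}(i),(ii) and the bound $D_\gamma\le ka_k(\gamma)$.
\end{proof}

The corresponding interval length in the proof of \cite[Theorem 12]{HOT} is exponentially small in $k$.

If $\gamma$ and $\lambda$ are injective, so are $S_1\gamma$ and $S_1\lambda$. As in \cite[\S5]{HOT}, the homeomorphism $S_1\lambda\circ(S_1\gamma)^{-1}$ between the two arcs then depends only on how their endpoints are matched. It moves no point farther than the right side of \eqref{eq:main}.

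\section{Sharpness of the estimate}\label{sec:sharp}

From now on $\tau_\gamma=F_\gamma/F_\gamma(1)$, formed with $\theta=1$, for non-constant $\gamma$. It serves as a coordinate along the curve. By Proposition \ref{prop:stable}, $\tau_\gamma$ depends continuously on $\gamma$ in the uniform metric. Also
\begin{equation}\label{eq:coord}
\lambda\approx\gamma\ \text{ and }\ \tau_\lambda(t)=\tau_\gamma(x)\quad\Longrightarrow\quad\lambda(t)=\gamma(x),
\end{equation}
since both points equal $S_1\gamma(\tau_\gamma(x))$.

The first lemma says that, under a small deformation, the point selected at a fixed time cannot cross a large oscillation.

\begin{lem}\label{lem:barrier}
Let $S$ be a continuous section on $\F$, and let $\gamma_u$, $0\le u\le1$, be a continuous family of non-constant paths in $\F$. Suppose that $\dsup(\gamma_u,\gamma_0)\le\varepsilon$ and $\dsup(S\gamma_u,S\gamma_0)\le E$ for all $u$, and that $\diam\gamma_0([x,y])>2(E+\varepsilon)$. Then for every $t$:
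\begin{enumerate}[label=(\roman*)]
\item if $\tau_{S\gamma_0}(t)\le\tau_{\gamma_0}(x)$, then $\tau_{S\gamma_1}(t)<\tau_{\gamma_1}(y)$;
\item if $\tau_{S\gamma_0}(t)\ge\tau_{\gamma_0}(y)$, then $\tau_{S\gamma_1}(t)>\tau_{\gamma_1}(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $z\in[x,y]$ with $d(\gamma_0(z),S\gamma_0(t))>E+\varepsilon$. Then $\gamma_u(z)\ne S\gamma_u(t)$ for all $u$. By \eqref{eq:coord}, the continuous function $u\mapsto\tau_{S\gamma_u}(t)-\tau_{\gamma_u}(z)$ never vanishes, so it has constant sign. The sign is negative in case (i) and positive in case (ii). The conclusions follow because $\tau_{\gamma_1}$ is monotone.
\end{proof}

We now build a loop of curves in $\R$ in which oscillations appear at one end and disappear at the other. Let $(r_i)_{i\in\mathbb Z}$ and $(\varepsilon_i)_{i\in\mathbb Z}$ have a common period $M$, with $0<\varepsilon_i<r_i\le1$. Define $u_i$ by $u_0=0$ and $u_{i+1}=u_i+\varepsilon_i$, and put $U=u_M$. Let $T(x)=(1-|2x-1|)_+$ be the tent of height $1$ over $[0,1]$. For $0\le u\le U$ put
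\begin{equation}\label{eq:loop}
g_u(x)=\sum_{i\in\mathbb Z}\bigl(r_i-|u-u_i|\bigr)_+\,T(x-i).
\end{equation}
Only finitely many indices contribute. We regard the $g_u$ as paths on one interval $[-L,L]$, with $L>M$, which contains all their supports. They are non-constant, take values in $[0,1]$, and satisfy $\dsup(g_u,g_{u'})\le|u-u'|$.

\begin{prop}\label{prop:loop}
Let $S$ be a continuous section on a family containing all the $g_u$. Then there are $0\le i<M$ and $u\in[u_i,u_{i+1}]$ with
\[ \dsup(Sg_u,Sg_{u_i})\ge\tfrac12r_i-\varepsilon_i . \]
\end{prop}

\begin{proof}
By periodicity $g_U(x)=g_0(x-M)$. Let $\eta$ be the restriction of $g_0$ to $[-L,L-M]$. Then $g_0(x)=\eta(\min(x,L-M))$ and $g_U(x)=\eta(\max(x-M,-L))$. Hence
\[ Sg_U=Sg_0\quad\text{and}\quad\tau_{g_U}(M)=\tau_\eta(0)=\tau_{g_0}(0). \]
Choose $t$ with $\tau_{Sg_0}(t)=\tau_{g_0}(0)$.

Suppose the conclusion fails. Then by compactness
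\[ E_i=\max_{u\in[u_i,u_{i+1}]}\dsup(Sg_u,Sg_{u_i}) \]
satisfies $2(E_i+\varepsilon_i)<r_i=\diam g_{u_i}([i,i+1])$ for $0\le i<M$. Apply Lemma \ref{lem:barrier}(i) successively for $i=0,\dots,M-1$, with $u$ ranging over $[u_i,u_{i+1}]$ and $[x,y]=[i,i+1]$. We get $\tau_{Sg_{u_{i+1}}}(t)<\tau_{g_{u_{i+1}}}(i+1)$ for each $i$. The last of these inequalities reads $\tau_{Sg_0}(t)<\tau_{g_0}(0)$, a contradiction.
\end{proof}

Taking $r_i=1$ and $\varepsilon_i=\varepsilon\to0$ gives the following. It applies in particular to the sections of \cite{Morse} and \cite{HOT}.

\begin{cor}\label{cor:uniform}
No section on the paths in $[0,1]$ is uniformly continuous from $\rho$ to $\dsup$.
\end{cor}

With a single tent height, the loop forces only linear growth of $b_k$. The logarithm comes from letting about $\log k$ different heights share the loop.

\begin{thm}\label{thm:sharp}
Let $A\ge1$ and $b_k\ge0$. Suppose that a section $S$ on the paths in $[0,1]$ satisfies
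\[ \dsup(S\gamma,S\lambda)\le A\,a_k(\gamma)+b_k\,\rho(\gamma,\lambda) \]
for all $\gamma,\lambda$ and $k$. Let $B=\lceil16A\rceil$. Then for every integer $J\ge8$ there is $k\in[B^J,B^{3J}]$ with
\[ b_k\ge\frac{k\log k}{192\,B\log B}. \]
\end{thm}

A section does not change the image of a path. So the theorem applies, by restriction to a segment, to sections on the paths in $\R^n$.

\begin{proof}
The hypothesis implies that $S$ is continuous. For $1\le j\le J$ put
\[ R_j=B^{-j},\qquad e_j=\frac{B^{-J-3(j-1)}}{J},\qquad k_j=16B^{J+2j-2}. \]
Note that $e_j\le R_j/8$ and $B^J\le k_j\le B^{3J}$. In \eqref{eq:loop}, let one period consist of $J$ consecutive blocks. The $j$-th block has $B^{3(j-1)}$ indices $i$, said to be of \emph{type} $j$, with $(r_i,\varepsilon_i)=(R_j,e_j)$. The $\varepsilon_i$ in each block add up to $B^{-J}/J$, so $U=B^{-J}$.

\begin{claim}\label{claim:ak}
$a_{k_j}(g_u)\le2R_j/B$ for all $u$ and $j$.
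\end{claim}

\begin{proof}[Proof of Claim \ref{claim:ak}]
A tent of type $l$ is present in $g_u$ only if $|u_i-u|<R_l$. This window meets at most $2R_l/U+2\le4B^{J-l}$ of the intervals $[mU,(m+1)U)$, $m\in\mathbb Z$. So at most $4B^{J+2l-3}$ tents of type $l$ are present, and their total variation is at most $8B^{J+l-3}$.

Let $f$ be the sum of the tents of types $l\le j$ in $g_u$. Its total variation is at most $16B^{J+j-3}=k_jR_j/B$. Among any $k_j$ non-overlapping intervals there is therefore one over which $f$ has increment at most $R_j/B$. The function $g_u-f$ takes values in $[0,R_j/B]$, so all its increments are at most $R_j/B$ as well.
\end{proof}

Take $i$ and $u$ from Proposition \ref{prop:loop}, and let $j$ be the type of $i$. Since $\rho(g_u,g_{u_i})\le e_j$, the hypothesis and the claim give
\[ \tfrac38R_j\le\tfrac12R_j-e_j\le\frac{2AR_j}{B}+b_{k_j}e_j\le\tfrac18R_j+b_{k_j}e_j . \]
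Therefore
\[ b_{k_j}\ge\frac{R_j}{4e_j}=\frac{Jk_j}{64B}\ge\frac{k_j\log k_j}{192\,B\log B}.\qedhere \]
\end{proof}

\section{Paths of bounded $p$-variation}\label{sec:holder}

For $p\ge1$, let $V_p(\gamma)$ be the supremum of $\bigl(\sum_id(\gamma(t_{i-1}),\gamma(t_i))^p\bigr)^{1/p}$ over all partitions of the domain. Let $\V_p=\{\gamma:V_p(\gamma)\le1\}$. For $\gamma\in\V_p$ we have $D_\gamma\le1$ and $a_k(\gamma)\le k^{-1/p}$.

On real-valued paths $V_p$ is a seminorm. If $\gamma$ is a sum of $n$ tents or trapezoids of height at most $r$ over non-overlapping intervals, then
\begin{equation}\label{eq:tents}
V_p(\gamma)^p\le r^{p-1}V_1(\gamma)\le2nr^p .
\end{equation}

\begin{thm}\label{thm:holder}
Let $X=\R^n$, $p\ge1$ and $\alpha,\beta>0$. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item There are a section $S$ on $\V_p$ and a constant $C$ such that, for $\gamma,\lambda\in\V_p$ with $\rho(\gamma,\lambda)\le1$ and for all $s,t$,
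\[ d(S\gamma(s),S\gamma(t))\le C|t-s|^\alpha,\qquad\dsup(S\gamma,S\lambda)\le C\rho(\gamma,\lambda)^\beta . \]
\item $\beta\le1/(p+1)$ and $p\alpha+\beta\le1$.
\end{enumerate}
The implication $(2)\Rightarrow(1)$ holds in every metric space. The bound $\beta\le1/(p+1)$ follows from the second inequality of (1) alone.
\end{thm}

\begin{proof}
Assume (2), and suppose first that $\beta<1/(p+1)$. Write $\beta=\theta/(p+\theta)$ with $0<\theta<1$, so that $\alpha\le1/(p+\theta)$. For $0<\rho=\rho(\gamma,\lambda)\le1$, take $k=\lceil\rho^{-p\theta/(p+\theta)}\rceil$ in Theorem \ref{thm:main}(i). For $s<t$, take $k=\lceil(t-s)^{-p/(p+\theta)}\rceil$ in Theorem \ref{thm:main}(ii). These choices give (1) with $S=S_\theta$.

Now suppose $\beta=1/q$, where $q=p+1$, so that $\alpha\le1/q$. We use the standard parameterization by $q$-variation (see e.g.\ \cite[\S2.2]{CT}), putting $H_\gamma(t)=V_q(\gamma|_{[0,t]})^q$. Then $H_\gamma(1)\le1$, and
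\begin{equation}\label{eq:qgain}
H_\gamma(t)-H_\gamma(s)\ge(\diam\gamma([s,t]))^q\qquad(s\le t).
\end{equation}
Let $\gamma,\lambda\in\V_p$ with $\dsup(\gamma,\lambda)\le\varepsilon$. Their increments $x_i,y_i$ over a common partition satisfy
\[ \sum_i|x_i^q-y_i^q|\le2q\varepsilon\sum_i(x_i^p+y_i^p)\le4q\varepsilon . \]
(A similar estimate gives the stability of total persistence in \cite{CEHM}.) Hence $\sup_t|H_\gamma(t)-H_\lambda(t)|\le4q\varepsilon$. Applied to the stopped paths $\gamma(\min(\cdot,t))$, this also shows that $H_\gamma$ is continuous. So Lemma \ref{lem:section} applies. Together with \eqref{eq:qgain}, it gives a section with $d(S\gamma(s),S\gamma(t))\le|t-s|^{1/q}$ and $\dsup(S\gamma,S\lambda)\le\varepsilon+(8q\varepsilon)^{1/q}$. Letting $\varepsilon\downarrow\rho(\gamma,\lambda)$ proves (1).

\medskip
Conversely, assume (1). Then $S$ is continuous, and by restricting to a line we may assume $X=\R$. In \eqref{eq:loop} take $r_i=r$ and $\varepsilon_i=\varepsilon=6r^{p+1}$, where $r$ is so small that $\varepsilon\le r/4$. Each $g_u$ has at most $3r/\varepsilon$ tents, so $g_u\in\V_p$ by \eqref{eq:tents}. Proposition \ref{prop:loop} gives $r/4\le C(6r^{p+1})^\beta$. Letting $r\to0$ shows that $\beta\le1/(p+1)$.

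It remains to prove $p\alpha+\beta\le1$. Fix $0<b<\beta$ and an integer $J\ge1$. For small $r>0$ put
\[ r_j=r^{b^{-j}}\quad(0\le j\le J),\qquad n_j=\bigl\lfloor\tfrac12((J+1)r_j)^{-p}\bigr\rfloor\quad(1\le j\le J). \]
Since $b<\beta<1$, for small $r$ we have $2r_0^p\le(J+1)^{-p}$, all $n_j\ge1$, and
\begin{equation}\label{eq:sep}
2\bigl(Cr_{j+1}^\beta+r_{j+1}\bigr)<r_j\qquad(0\le j<J).
\end{equation}

The \emph{trapezoid} of height $h$ over an interval $I$ vanishes off $I$, equals $h$ on the middle third of $I$, and is linear on the other two thirds. Let $h_0$ be the trapezoid of height $r_0$ over $I_0=[0,1]$. Given $I_{j-1}$, divide its middle third into $n_j$ equal intervals, and let $h_j$ be the sum of the trapezoids of height $r_j$ over them. One of these intervals will be chosen as $I_j$. Put $\gamma_j=h_0+\dots+h_j$. On $I_j$, this path is a constant plus a trapezoid of height $r_j$. By \eqref{eq:tents}, $V_p(h_j)\le1/(J+1)$. So $\gamma_j+uh_{j+1}\in\V_p$ for $0\le j<J$ and $0\le u\le1$.

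\begin{claim}\label{claim:nest}
The intervals $I_j$ can be chosen, together with times $s_j\le t_j$, so that $t_j-s_j\le1/(n_1\cdots n_j)$ and $\tau_{S\gamma_j}([s_j,t_j])=\tau_{\gamma_j}(I_j)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:nest}]
Start with $[s_0,t_0]=[0,1]$. Suppose the choices are made up to $j<J$. Let $x_0<\dots<x_n$, where $n=n_{j+1}$, be the division points of the middle third of $I_j$. Apply Lemma \ref{lem:barrier} to the family $\gamma_j+uh_{j+1}$, with $\varepsilon=r_{j+1}$ and $E=Cr_{j+1}^\beta$. By \eqref{eq:sep}, we may use part (i) on the first third of $I_j$ and part (ii) on the last third. This gives
\[ \tau_{S\gamma_{j+1}}(s_j)<\tau_{\gamma_{j+1}}(x_0),\qquad\tau_{S\gamma_{j+1}}(t_j)>\tau_{\gamma_{j+1}}(x_n). \]
So there are $\sigma_0<\dots<\sigma_n$ in $[s_j,t_j]$ with $\tau_{S\gamma_{j+1}}(\sigma_i)=\tau_{\gamma_{j+1}}(x_i)$. Let $[s_{j+1},t_{j+1}]$ be a shortest interval $[\sigma_{i-1},\sigma_i]$, and let $I_{j+1}=[x_{i-1},x_i]$.
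\end{proof}

By the claim and \eqref{eq:coord}, the set $S\gamma_J([s_J,t_J])=\gamma_J(I_J)$ has diameter $r_J$. Hence $r_J\le C(n_1\cdots n_J)^{-\alpha}$. Comparing exponents as $r\to0$ gives $b^{-J}\ge p\alpha\sum_{j=1}^Jb^{-j}$, that is,
\[ p\alpha(1+b+\dots+b^{J-1})\le1 . \]
Let $J\to\infty$, and then $b\to\beta$, to obtain $p\alpha\le1-\beta$.
\end{proof}

Thus each $S_\theta$ with $\theta<1$ attains a point of the line $p\alpha+\beta=1$, for all $p$ at once. In particular, no section on the paths in $\R^n$ satisfying Theorem \ref{thm:main}(ii) can satisfy the second estimate of Theorem \ref{thm:main}(i) with an exponent smaller than $1/\theta$.

\section{A Lipschitz length}\label{sec:length}

Let $1=w_1>w_2>\dots>0$ with $W=\sum_kw_k<\infty$. Let $L_k(\gamma)$ be the supremum of the sum of the increments of $\gamma$ over $k$ non-overlapping, possibly degenerate, intervals. Define
\[ \ell(\gamma)=\sum_{k\ge1}(w_k-w_{k+1})L_k(\gamma). \]
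This combines Morse's device of a weighted series with sums of the kind used in Waterman's $\Lambda$-variation \cite{Waterman}. By the next result, $\ell$ has the properties (L1), (L2$'$), (L3) and (L4) established for the length in \cite{HOT}. In addition it is Lipschitz, and it agrees with Euclidean length on segments.

\begin{prop}
The function $\ell$ is finite, is invariant under isometries, time changes and reversal, and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $|\ell(\gamma)-\ell(\lambda)|\le2W\rho(\gamma,\lambda)$.
\item $\ell$ is monotone under passage to subpaths and subadditive under concatenation. Also $\ell(\gamma)\ge d(\gamma(0),\gamma(1))$, with equality exactly when $V_1(\gamma)=d(\gamma(0),\gamma(1))$.
\item In $\R^n$, $\ell(\gamma)$ is the supremum of $\ell$ over the polygons inscribed in $\gamma$.
\item Parameterization by $\ell$ is a section $S$ on $\C$, and for all $k\ge1$
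\[ \dsup(S\gamma,S\lambda)\le a_k(\gamma)+(1+4W/w_k)\,\rho(\gamma,\lambda). \]
\end{enumerate}
\end{prop}

\begin{proof}
Each $L_k$ has the stated invariances, is at most $kD_\gamma$, and is $2k$-Lipschitz. Since $\sum_kk(w_k-w_{k+1})=W$, we get finiteness and (i).

Each $L_k$ is monotone. It is subadditive, as one sees by cutting the interval which contains the point of concatenation. Moreover $L_k(\gamma)\ge d(\gamma(0),\gamma(1))$ and $L_k(\gamma)\uparrow V_1(\gamma)$. The coefficients $w_k-w_{k+1}$ are positive with sum $1$, so (ii) follows.

Let $P$ be an inscribed polygon, and take $k$ non-overlapping intervals in its domain. Let their endpoints vary, each within its edge and all in the same order. The sum of the increments is convex on the resulting polytope. At an extreme point, every endpoint is a vertex of $P$. Hence $L_k(P)\le L_k(\gamma)$. Inscribed polygons approximate $\gamma$ uniformly, so (iii) follows from (i).

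For (iv), put $H_\gamma(t)=\ell(\gamma|_{[0,t]})$. This is continuous, by (i) applied to stopped paths. Let $s\le t$, $\delta=\diam\gamma([s,t])$ and $j\ge k$. Among any $j$ non-overlapping intervals in $[0,s]$, one has increment at most $a_k(\gamma)$. Replacing it by a subinterval of $[s,t]$ with increment $\delta$ shows that
\[ L_j(\gamma|_{[0,t]})\ge L_j(\gamma|_{[0,s]})+\delta-a_k(\gamma). \]
Summing over $j\ge k$ gives $H_\gamma(t)-H_\gamma(s)\ge w_k(\delta-a_k(\gamma))$. So $H_\gamma$ is constant on exactly those intervals on which $\gamma$ is constant. Now apply Lemma \ref{lem:section} with $\kappa=2W\varepsilon$, and let $\varepsilon\downarrow\rho(\gamma,\lambda)$.
\end{proof}

One may take $1/w_k$ proportional to $k\log^2(k+1)$. By Theorem \ref{thm:sharp}, the coefficient of $\rho$ in (iv) is then within one logarithm of the best possible.

\end{document}
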